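\documentstyle[preprint,aps]{revtex}
\begin{document}
\draft
\title{Singularity Free Vacuum Solutions from Yang-Mills Monopoles}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\begin{abstract}
Exact solutions of Einstein's vacuum equations are constructed from the
axially symmetric BPS monopoles of every charge, with the Ernst potential in
closed form. Each solution has a stationary form and a cylindrical wave form.
The wave form extends to a smooth vacuum spacetime in which every timelike and
null geodesic is complete. In this spacetime two separate Minkowski half-spaces
merge into one curved region, which becomes flat again at late times. The proof
applies to an infinite dimensional class of solutions. The stationary form can
be made asymptotically flat, but it has a true curvature singularity. We also
settle the nature of the singularities in Singleton's three Yang-Mills inspired
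solutions.
\end{abstract}
\newpage
\narrowtext

\section{The Ernst Equations and Axis Data}

With axial symmetry both Einstein's vacuum equations and the SU(2) monopole
equations reduce to the Ernst equation \cite{ernst,fhp}. Singleton \cite{sing}
used this to obtain three stationary vacuum metrics from the charge one BPS
monopole \cite{bps} and its seed solution, in the form given by Chakrabarti and
Koukiou \cite{chak}. The main step was the inversion $r\to 1/r$. He had hoped
that the regularity of the monopole would survive. Instead all three metrics had
singular components, and the two which came from the monopole were not
asymptotically flat. Whether the singularities were real was left open.

In the present paper we extend the construction to monopoles of every charge,
and show that it does give spacetimes without singularities. These cannot be
stationary, since a geodesically complete, chronological, stationary vacuum is
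flat \cite{and}. However, continuing a stationary solution to imaginary radius
gives a cylindrical wave (see {\it e.g.} Ref. \cite{psk}). For the monopole
solutions this wave fills the inside of a light cone, and its components diverge
on the cone. We prove that the only causal geodesics which leave in finite
affine parameter do so through one of two regular null planes. Attaching flat
space to these planes gives a causally complete vacuum spacetime.

The closest earlier work is that of Szekeres, Morgan and Scott \cite{scott}, who
joined the static Curzon metric to Minkowski space. We take from them the idea of
magnifying the region near the axis. Their extension still contains a ring
singularity. Later attempts to remove the Curzon singularity add matter, either
a thin shell \cite{saito} or a phantom field which leaves a non-scalar
singularity \cite{polcar}. The wave form of the Curzon metric is also known, and
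is described as singular on the cone \cite{abs}. Regular cylindrical waves
\cite{mt} and completeness theorems for them \cite{bcm,fj} are available when the
metric functions are regular at all times and radii, which is not the case here.

We write the cylindrical wave metric as
\begin{equation}
\label{wave}
ds^2=\Omega\,(dt^2-d\rho^2)-f\,(dz-\omega\,d\phi)^2-{\rho^2\over f}\,d\phi^2 ,
\qquad \Omega={e^{2\gamma}\over f},
\end{equation}
where $f$, $\omega$ and $\gamma$ depend on $t$ and $\rho$. Its stationary form,
the Papapetrou metric, is obtained by letting $\rho\to i\rho$, exchanging $t$
with $z$, and reversing the overall sign. In terms of $\epsilon=f+i\Psi$,
$u=t-\rho$ and $v=t+\rho$ the vacuum equations are
\begin{equation}
\label{ernst}
\epsilon_{uv}-{\epsilon_u\epsilon_v\over f}={\epsilon_v-\epsilon_u\over 2(v-u)},
\end{equation}
\begin{equation}
\label{quad}
\omega_\rho={\rho\Psi_t\over f^2},\quad \omega_t={\rho\Psi_\rho\over f^2},\quad
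\gamma_v={\rho|\epsilon_v|^2\over 2f^2},\quad
\gamma_u=-{\rho|\epsilon_u|^2\over 2f^2}.
\end{equation}
The Ernst equation (\ref{ernst}) makes Eq. (\ref{quad}) integrable, and we take
$\omega=\gamma=0$ on the axis. A solution will be specified by its axis data
\begin{equation}
\epsilon(t,0)=\epsilon_0(t)=e^{-\sigma(t)}\,[1+i\delta(t)],\qquad t>0,
\end{equation}
with $\sigma$ and $\delta$ real and analytic. We call the data {\it admissible}
if they satisfy two conditions.

(A) $e^{\sigma}|\epsilon_0'|=O(t^{-2})$ as $t\to\infty$.

(B) $\sigma$ and $\delta$ are holomorphic in a sector $0<|t|<t_0$,
$|\arg t|<\theta_0$. For some integer $k\ge1$ and some $\beta>0$, $t^k\sigma$ has
a positive limit as $t\to0$ in this sector, and $|\delta|\le e^{-\beta/|t|^k}$
there.

Our main result is the following.

{\it For any admissible data the metric (\ref{wave}) is analytic on the region
${\cal M}_0=\{0\le\rho<t\}$. This region is an open part of a $C^\infty$ vacuum
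spacetime ${\cal M}$, the rest of which consists of two disjoint Minkowski
half-spaces bounded by null planes. Every timelike or null geodesic of ${\cal M}$
is complete in both directions, and there are no closed causal curves. At late
times the metric becomes flat: there are constants $f_\infty>0$ and $C$ such that
for $t-\rho\ge1$}
\begin{equation}
\label{late}
\left|\ln{f\over f_\infty}\right|+{|\omega|\over\rho}\le{C\over\sqrt{t^2-\rho^2}},
\qquad 0\le\gamma\le{C\over(t-\rho)^2}.
\end{equation}

Throughout, $C$ and $c$ denote positive constants which may change from line to
line.

To recover a solution from its axis data we use the standard factorization method
\cite{wardgr,camara}. Let
\begin{equation}
\label{P}
P(\tau)=\left(\begin{array}{cc} e^{\sigma}&\delta\\
\delta&e^{-\sigma}(1+\delta^2)\end{array}\right),\qquad
\tau=t+{\rho\over2}\left(\zeta+{1\over\zeta}\right),
\end{equation}
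with $\sigma$ and $\delta$ evaluated at $\tau$. For $|\rho|<t$ this matrix is
analytic and positive definite on the circle $|\zeta|=1$. Any such matrix has a
unique factorization $X_-MX$, with $M$ independent of $\zeta$ and positive, $X$
holomorphic and invertible on $|\zeta|\le1$, $X_-$ holomorphic and invertible on
$|\zeta|\ge1$, and $X(0)=X_-(\infty)=I$ \cite{gk}. A matrix $I+\Xi$, with $\Xi$
small in the Wiener norm (the sum of the norms of the Fourier coefficients), also
has a unique factorization of this form. It is given by Neumann series, with
middle factor $I+O(\|\Xi\|)$ \cite{gk}. In particular the factors depend
analytically on parameters. Uniqueness and the symmetries of $P$ give
\begin{equation}
\label{fact}
P=X(1/\zeta)^T M X(\zeta),\qquad
M={1\over f}\left(\begin{array}{cc}1&\Psi\\ \Psi&f^2+\Psi^2\end{array}\right),
\end{equation}
where $f>0$ and $\Psi$ are real, even in $\rho$, and have the prescribed axis
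values.

To check the field equation, note that
${\cal D}=(1-\zeta)\partial_v+(1+\zeta)\zeta\partial_\zeta/2\rho$ annihilates
$\tau$. With $Y=X(1/\zeta)^TM$ this gives $({\cal D}X)X^{-1}=-Y^{-1}{\cal D}Y$.
By Liouville's theorem both sides equal $\zeta M^{-1}M_v$. Writing
$X=I+\zeta X_1+\cdots$ we find $(\rho X_1)_v=\rho M^{-1}M_v$. The operator
$(1+\zeta)\partial_u-(1-\zeta)\zeta\partial_\zeta/2\rho$ similarly gives
$(\rho X_1)_u=-\rho M^{-1}M_u$. Hence $(\rho M^{-1}M_v)_u+(\rho M^{-1}M_u)_v=0$,
which is Eq. (\ref{ernst}). Since $f$, $\omega/\rho^2$ and $\gamma/\rho^2$ are
analytic in $t$ and $\rho^2$, the metric is analytic on ${\cal M}_0$, including
the axis.

\section{Multi-Monopole Solutions of Einstein's Equations}

The simplest admissible data come from the seed solution of Ref. \cite{sing},
for which $\sigma=b/t+a/t^2$ and $\delta=0$. These are admissible when $a>0$, or
when $a=0$ and $b>0$.

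For the monopoles we start from the twistor transition matrix of the axially
symmetric solution of charge $n$ \cite{ward},
\begin{equation}
\left(\begin{array}{cc}[e^w+(-1)^ne^{-w}]/h_n&(-\zeta)^ne^{-w}\\
\zeta^{-n}e^{-w}&h_ne^{-w}\end{array}\right),\quad
h_n(w)=\prod_{j=1}^n\left[w-{i\pi\over2}(n+1-2j)\right],
\end{equation}
where $w$ is the twistor coordinate invariant under rotations about the axis. We
drop the factors $\zeta^{\pm n}$. For even $n$ what remains has the form of $M$,
with $1/\epsilon=(e^w-i)/h_n$. For odd $n$ conjugation by ${\rm diag}(1,i)$ gives
$f=h_n/(2\sinh w)$ and $\Psi=ife^{-w}$. This imaginary $\Psi$ was met for $n=1$
in Ref. \cite{sing}, and we use the same remedy, replacing $\sinh$ by $\cosh$ and
dropping the $i$. We also omit the factor $w$ of $h_n$, which is absent in the
form used there. Thus let $q=h_n$ for even $n$ and $q=h_n/w$ for odd $n$. This
polynomial is positive for real $w$. The inversion $w=a+b/t$, with $a$ real and
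$b>0$, now gives
\begin{equation}
\label{data}
{1\over\epsilon_0}={e^w-i\over q(w)}+i\alpha ,
\end{equation}
where the real constant $\alpha$ represents an Ehlers transformation. Here
$\delta=(1-\alpha q)e^{-w}$ and $\sigma=w-\ln q+\ln(1+\delta^2)$, so (B) holds
with $k=1$. Condition (A) holds because $\epsilon_0$ is analytic in $1/t$ at
infinity, with positive real part. The main result therefore applies for every
$n$, $a$, $b$ and $\alpha$.

For $n=1$ and $\alpha=0$, with $r=\sqrt{t^2-\rho^2}$, the solution is
\begin{equation}
\label{one}
f={1\over2}\,{\rm sech}\left(a+{b\over r}\right),\qquad
\omega=2b\left({t\over r}-1\right),\qquad \gamma={b^2\rho^2\over8r^4}.
\end{equation}
This is the wave form of the second solution of Ref. \cite{sing}. The
continuation has reversed the sign of $\gamma$, and this is what will push the
singularity to infinite affine distance.

For general $n$ write $1/\epsilon_0=e^\chi-i\nu$, with $\chi=w-\ln q$ and
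$\nu=1/q-\alpha$. Let $w_j$, $j\ge1$, be the zeros of $q$. Then
\begin{equation}
\nu(\tau)=\nu_\infty+\sum_{j\ge1}{c_j\over\tau-K_j},\qquad
K_j={b\over w_j-a},\qquad c_j=-{K_j^2\over b\,q'(w_j)},
\end{equation}
where $\nu_\infty=1/q(a)-\alpha$. Put $K_0=0$ and
\begin{equation}
r_j=\sqrt{(t-K_j)^2-\rho^2},\qquad \zeta_j=-{\rho\over t-K_j+r_j},
\end{equation}
taking $r_j=t-K_j$ on the axis. Then $|\zeta_j|<1$ and
$\tau-K_j={1\over2}(t-K_j+r_j)(1-\zeta_j\zeta)(1-\zeta_j/\zeta)$. Since
$q(a+b/\tau)=q(a)\prod_{j\ge1}(1-K_j/\tau)$, it follows that
$e^{-\chi(\tau)}=\ell(\zeta)\ell(1/\zeta)$, where $\ell$ is holomorphic and
non-zero in the disc and
\begin{equation}
\ell(\zeta)^2=q(a)\exp\left(-a-{b\over r}\,{1+\zeta_0\zeta\over1-\zeta_0\zeta}\right)
\prod_{j\ge1}{(t-K_j+r_j)(1-\zeta_j\zeta)^2\over(t+r)(1-\zeta_0\zeta)^2}.
\end{equation}

Let $(y_1,y_2)$ be the first column of $X^{-1}$, and $(\tilde y_1,\tilde y_2)$
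the first column of $PX^{-1}$. The latter is holomorphic outside the disc, with
value $(1/f,\Psi/f)$ at infinity. The two are related by
$\tilde y_2=e^{-\chi}(y_2+\nu y_1)$ and $\tilde y_1=e^\chi y_1+\nu\tilde y_2$.
Therefore $F(\zeta)=[y_1(\zeta)+i\tilde y_2(1/\zeta)]/\ell(\zeta)$ is holomorphic
in the disc and satisfies
\begin{equation}
\label{scalar}
F(1/\zeta)-i\nu\,\ell(\zeta)^2F(\zeta)
=\ell(\zeta)\,[\tilde y_1(1/\zeta)+iy_2(\zeta)].
\end{equation}
The right side is holomorphic in the disc, while $\nu$ has residue
$c_j\zeta_j/r_j$ at $\zeta_j$. Matching the poles gives
\begin{equation}
\label{poles}
F(1/\zeta)=F(0)+i\sum_{l\ge1}{m_l\zeta_lF(\zeta_l)\over\zeta-\zeta_l},\qquad
m_l={c_l\,\ell(\zeta_l)^2\over r_l}.
\end{equation}
For $j,l\ge1$ define the matrices
\begin{equation}
\Gamma_{jl}={m_l\zeta_j\zeta_l\over1-\zeta_j\zeta_l},\qquad
\hat\Gamma_{jl}=\Gamma_{jl}+m_l={m_l\over1-\zeta_j\zeta_l}.
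\end{equation}
At $\zeta=1/\zeta_j$, Eq. (\ref{poles}) reads
$\sum_l(I-i\Gamma)_{jl}F(\zeta_l)=F(0)$. The non-zero eigenvalues of $\Gamma$ are
those of the infinite matrix $\sum_jm_j\zeta_j^{l+l'}$, $l,l'\ge1$. That matrix
is real and symmetric because the $K_j$ come in conjugate pairs, so $I-i\Gamma$
is invertible. Finally $F(0)=\epsilon/[f\ell(0)]$, and Eq. (\ref{scalar}) at
$\zeta=0$ becomes
$\ell(0)^2(1/\epsilon+i\nu_\infty)=1-i\sum_lm_lF(\zeta_l)/F(0)$. Since
$\hat\Gamma-\Gamma$ has rank one, this is
\begin{equation}
\label{closed}
{1\over\epsilon}={\det(I-i\hat\Gamma)\over\ell(0)^2\det(I-i\Gamma)}-i\nu_\infty .
\end{equation}
Thus the Ernst potential is elementary for every charge, and $\omega$ and
$\gamma$ follow from the quadratures (\ref{quad}). Determinants of this type are
familiar from the Hoenselaers-Kinnersley-Xanthopoulos transformations \cite{hkx}.

\section{Extension of the Wave Solutions}

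We now take arbitrary admissible data. We need a bound on the solution which
holds everywhere, and a more accurate description near the tip of the cone.

The first is a comparison with a linear wave, in the spirit of the light cone
estimates for Gowdy spacetimes \cite{mon}. Suppose that
$S_0'\ge e^\sigma|\epsilon_0'|$ on some interval, and let
$S=\pi^{-1}\int_0^\pi S_0(t+\rho\cos\vartheta)\,d\vartheta$. Then whenever
$[u,v]$ lies in that interval
\begin{equation}
\label{comp}
|\epsilon_u|/f\le S_u,\qquad |\epsilon_v|/f\le S_v .
\end{equation}
To prove this put $A=\epsilon_u/f$ and $B=\epsilon_v/f$. Equation (\ref{ernst})
gives $(\partial_u-i\Psi_u/f)(\sqrt{v-u}\,B)=-A/(2\sqrt{v-u})$, with a similar
equation for $A$. Integrating from the axis,
\begin{equation}
|B(u,v)|\le\int_u^v{|A(u',v)|\,du'\over2\sqrt{(v-u)(v-u')}},\qquad
|A(u,v)|\le\int_u^v{|B(u,v')|\,dv'\over2\sqrt{(v-u)(v'-u)}} .
\end{equation}
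Both kernels have integral one, and $S_v$, $S_u$ satisfy the same relations with
equality. Suppose that the larger of $|A|-S_u$ and $|B|-S_v$ had a positive
maximum on a triangle $u_0\le u\le v\le v_0$. If one of them attains it, the other
must equal it along a whole null segment ending on the axis. But on the axis
neither is positive. This proves Eq. (\ref{comp}).

For $u\ge u_0>0$, condition (A) lets us take $S_0=-K/t$ with $K$ constant, so
that $S=-K/r$. Then $|\epsilon_t|/f$ and $|\epsilon_\rho|/f$ are at most
$S_t=Kt/r^3\le K/u^2$. Hence $\ln f$ has a limit as $t\to\infty$ which does not
depend on $\rho$, and $|\ln(f/f_\infty)|\le K/r$. From Eq. (\ref{quad}) we get
$|\omega|\le C(t/r-1)\le C\rho/r$ and
$0\le\gamma\le\int_u^v{1\over2}\rho S_v^2\,dv\le K^2/(32u^2)$. This proves Eq.
(\ref{late}). We also get
\begin{equation}
\label{late2}
|f_t|+|\gamma_t|+|\omega_t|/\rho\le C/u^2\qquad(u\ge u_0).
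\end{equation}

Next consider small $t$. By (B) and Cauchy's estimates,
$\sigma^{(j)}=O(\sigma/t^j)$ and $t\sigma'/\sigma\to-k$. Let $t$ and $\rho$ be
complex, with $|\arg t|<\eta$ and $|\rho|<\eta|t|$ for a small $\eta$. Split the
Laurent series in $\zeta$ as
$\sigma(\tau)=\Sigma+\sigma_+(\zeta)+\sigma_+(1/\zeta)$, with $\sigma_+(0)=0$.
For ${1\over2}\le|\zeta|\le2$ we have
$|\sigma(\tau)-\sigma(t)|\le C\eta|t|^{-k}$, so
$\|\sigma_+\|\le C\eta|t|^{-k}$. With
$\Delta(\zeta)={\rm diag}(e^{\Sigma/2+\sigma_+},e^{-\Sigma/2-\sigma_+})$ we can
write $P=\Delta(1/\zeta)(I+\Xi)\Delta(\zeta)$, where
\begin{equation}
\Xi=\left(\begin{array}{cc}0&\delta\,e^{\sigma_+(\zeta)-\sigma_+(1/\zeta)}\\
\delta\,e^{\sigma_+(1/\zeta)-\sigma_+(\zeta)}&\delta^2\end{array}\right).
\end{equation}
For small $\eta$, condition (B) gives $\|\Xi\|\le e^{-c/|t|^k}$. Factorizing
$I+\Xi$ shows that $\ln f+\Sigma$ and $\Psi/f$ are holomorphic in $t$ and
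$\rho^2$, and are $O(e^{-c/|t|^k})$. By Cauchy's estimates so are their
derivatives, on a smaller domain. Also
$\Sigma=\sigma+\sigma''\rho^2/4+\rho^4O(\sigma/t^4)$. At fixed $t$ the function
$f$ varies only by a factor $\exp O(\eta^2|t|^{-k})$, which is harmless if $\eta$
is small enough. Integrating Eq. (\ref{quad}) from the axis therefore gives
\begin{eqnarray}
\label{near}
-\ln f&=&\sigma+\rho^2\,[\sigma''/4+\rho^2O(\sigma/t^4)+{\cal N}],\nonumber\\
\gamma&=&\rho^2\,[\sigma'^2/8+\rho^2O(\sigma^2/t^4)+{\cal N}],\qquad
f\omega=\rho^2{\cal N}.
\end{eqnarray}
Here ${\cal N}$ stands for a function each of whose derivatives in $t$ and
$\rho^2$, including the function itself, is $O(e^{-c\sigma})$. The $O$ terms may
be differentiated, at the cost of a factor $1/t$ for each $\partial_t$ and
$1/t^2$ for each $\partial/\partial(\rho^2)$. After reducing $\eta$ these formulas
hold for $|\rho|\le\eta t$, with $\rho$ real or imaginary. For real $\rho$ we call
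this the near zone. In it, for small $t$,
\begin{equation}
\label{lower}
f\le e^{-\sigma/2},\qquad \gamma\ge R^2/9,\qquad \ln\Omega\ge\sigma+R^2/5,
\qquad R\equiv|\sigma'|\rho .
\end{equation}

We can now make the extension. Let $\vec\rho=(\rho\cos\phi,\rho\sin\phi)$. For
each choice of sign introduce coordinates $(t,y,\vec x)$ by
\begin{equation}
\label{chart}
\vec\rho=e^{-\sigma/2}\,\vec x,\qquad
\pm z=\int_1^te^{\sigma}dt-y+{1\over4}\sigma'x^2 ,
\end{equation}
where $x=|\vec x|$. Write $\simeq$ for equality up to terms which vanish with all
their derivatives as $t\to0$, uniformly for bounded $x$. From Eq. (\ref{near}) we
have $\omega\,d\phi\simeq0$ and
\begin{eqnarray}
\Omega\,dt^2&\simeq&\left[e^\sigma+{1\over4}(\sigma'^2+\sigma'')x^2\right]dt^2,
\nonumber\\
\Omega\,d\rho^2+{\rho^2\over f}d\phi^2&\simeq&
d\vec x^{\,2}-{1\over2}\sigma'\,dt\,d(x^2)+{1\over4}\sigma'^2x^2dt^2,\\
f(dz-\omega\,d\phi)^2&\simeq&\left[e^\sigma-{1\over4}\sigma''x^2\right]dt^2
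+2\,dt\,d\left({1\over4}\sigma'x^2-y\right).\nonumber
\end{eqnarray}
When the last two lines are subtracted from the first all the divergent terms
cancel, leaving
\begin{equation}
\label{flat}
ds^2\simeq2\,dt\,dy-d\vec x^{\,2}.
\end{equation}
In either chart ${\cal M}_0$ is the set $t>0$, $x<te^{\sigma/2}$. Since
$te^{\sigma/2}\to\infty$ as $t\to0$, its union with the half-space $t\le0$ is
open. Giving the half-space the flat metric (\ref{flat}) produces a $C^\infty$
vacuum metric.

We define ${\cal M}$ by doing this for both signs. It is Hausdorff, because
$z\to-\infty$ at one of the null planes $t=0$ and $z\to+\infty$ at the other. The
function $t$ never decreases along a future directed causal curve, and it is
constant only along the generators of the null planes $t={\rm const}\le0$. So
there are no closed causal curves.

\section{Geodesics of the Extended Solutions}

A causal geodesic in ${\cal M}_0$ has a tangent of constant norm $\mu\ge0$, and
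constant momenta $p$ and $L$ conjugate to $z$ and $\phi$. If $\lambda$ is its
affine parameter and $E=\Omega\,|dt/d\lambda|$, the radial motion follows from
the Hamiltonian
\begin{equation}
\label{ham}
E=\sqrt{\pi_\rho^2+W^2},\qquad
{\bf W}={e^\gamma\over f}\left(\mu\sqrt f,\;p,\;{f(L+\omega p)\over\rho}\right),
\end{equation}
where $W=|{\bf W}|$. Therefore
\begin{equation}
\label{energy}
{W^2\over E^2}=1-\left({d\rho\over dt}\right)^2,\qquad
{dE\over dt}={{\bf W}\cdot\partial_t{\bf W}\over E},\qquad
\left|{d\ln E\over d\lambda}\right|\le{|\partial_t{\bf W}|\over\Omega}.
\end{equation}
Both $u$ and $v$ are monotonic along the geodesic. While $(t,\rho)$ stays in a
compact part of $\rho<t$ the geodesic has an endpoint and can be continued. So we
need only consider $t\to\infty$ to the future, and $u\to0$ to the past.

The future is the easier case. There $u\ge u_0$, so Eqs. (\ref{late}) and
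(\ref{late2}) give $\Omega\ge c$ and $|\partial_t{\bf W}|\le C(W+1)/u^2$. Using
$W^2/E^2\le2\,du/dt$ we find $dE\le CE\,du/u^2+C\,dt$. Since $\int du/u^2$
converges, $E\le Ct$. Hence $\int\Omega\,dt/E$ diverges, and the geodesic is
future complete.

Now follow the geodesic to the past, and suppose that $u\to0$ in finite affine
parameter. We will show that it crosses one of the two null planes. We first
confine it near the axis, then show that its transverse motion is damped, and
finally find its limit in the coordinates (\ref{chart}).

Since $v$ is bounded we may use Eq. (\ref{comp}) with $S_0=-Kt^{-k}$. This bounds
$|\epsilon_u|/f$ and $|\epsilon_v|/f$ by $Cu^{-k-1}$. Integrating
$|\partial_v\ln f|\le S_v$ from the axis gives $|\ln f|\le Cu^{-k}$. By Eq.
(\ref{quad}), $|\omega|$, $|\omega_t|$ and $|\gamma_t|$ are then at most
$\exp(Cu^{-k})$. In the far zone $\rho\ge\eta t$ we also have
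$\gamma\ge cu^{-2k}$, because Eq. (\ref{lower}) gives this at $\rho=\eta t$ and
$\gamma_v\ge0$. Thus for small $u$
\begin{equation}
\label{far}
\ln\Omega\ge cu^{-2k},\qquad
{|\partial_t{\bf W}|\over\Omega}\le\exp(-\gamma+Cu^{-k})\le C
\qquad(\rho\ge\eta t).
\end{equation}
If $t$ did not tend to zero, the geodesic would eventually stay in the far zone.
Then $E$ would be bounded by Eq. (\ref{energy}), and
$|d\lambda|\ge\Omega\,|du|/2E$ would have infinite integral. Hence $t\to0$, and
we may use $s=\sigma(t)\to\infty$ as the parameter.

In the part of the near zone where $R^2\ge s^{1/4}$, Eqs. (\ref{near}) and
(\ref{lower}) give $|\partial_t{\bf W}|/\Omega\le s^Ce^{-\gamma}\le C$. So the
total change of $\ln E$ there and in the far zone is bounded. For the remaining
part it is convenient to write
\begin{equation}
\label{plane}
E^2=\vec\pi^{\,2}+U,\qquad U=W^2-{L^2\over\rho^2}
={e^{2\gamma}\over f^2}\,(p^2+{\cal N}),
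\end{equation}
where the last form holds in the near zone. With $\mu$, $p$ and $L$ held fixed in
$U$, this is a smooth Hamiltonian for an auxiliary particle in the $\vec\rho$
plane. An orbit of angular momentum $L$ has the same $\rho(t)$ and $E(t)$ as the
geodesic. For $p\ne0$ put $\Theta={1\over2}\ln U$. Then
$d\ln E/ds=(U/E^2)\Theta_s$, where by Eq. (\ref{near}) the derivative at fixed
$\rho$ is $\Theta_s=1+O(R^2/s)+{\cal N}$. For $p=0$ the non-zero components of
${\bf W}$ have logarithmic $s$ derivatives at most ${1\over2}+O(R^2/s)$. Using
these bounds where $R^2\le s^{1/4}$, we obtain along the geodesic
\begin{equation}
\ln E\le s+Cs^{1/4}\quad(p\ne0),\qquad \ln E\le s/2+Cs^{1/4}\quad(p=0).
\end{equation}

On the other hand $R\le Cs$ and $u\le t$, so Eqs. (\ref{lower}) and (\ref{far})
give $\ln\Omega\ge s+cR^2$ in both zones. Also $|dt|\ge c\,ds/s^2$. For $p=0$ the
affine length would thus be infinite. We conclude that $p\ne0$ and
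\begin{equation}
\int^\infty\exp(cR^2-Cs^{1/4})\,{ds\over s^2}<\infty .
\end{equation}
Now $|dR/ds|\le1+\rho|\sigma''/\sigma'|\le C$. If $R^2\ge s^{1/2}$ at arbitrarily
large $s$, unit intervals around these values would make the integral diverge.
Hence $R^2\le s^{1/2}$ for all large $s$. In particular the geodesic ends up in
the near zone.

To see the damping let $T=-t$ and $\kappa=ds/dT=|\sigma'|$. For the auxiliary
particle put $\vec R=\kappa\vec\rho$ and $\vec V=d\vec\rho/dT=\vec\pi/E$.
Hamilton's equations become
\begin{equation}
{d\vec R\over ds}=\vec V+O(R/s),\qquad
{d\vec V\over ds}=-(1-V^2)\,(\nabla_R\Theta+\Theta_s\vec V),
\end{equation}
together with $d\ln E/ds=(1-V^2)\Theta_s$. Let $\Theta_0=\ln|p|+s+{\cal N}$ be
the axis value of $\Theta$. For $R^2\le s^{1/2}$, Eq. (\ref{near}) gives
\begin{equation}
\Theta-\Theta_0={1+o(1)\over8}R^2,\quad
\nabla_R\Theta={1+o(1)\over4}\vec R,\quad
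(\Theta-\Theta_0)_s=O(R^2/s).
\end{equation}
Define $\vec g=\vec R/\sqrt{1+R^2}$, $Q=\vec g\cdot\vec V$ and
\begin{equation}
H=\ln E-\Theta_0=\Theta-\Theta_0-{1\over2}\ln(1-V^2)\ge{R^2\over9}+{V^2\over2}.
\end{equation}
We have $R^2/s=o(1)g^2$ and $|d\vec g/ds|\le V+Cg/s$. For large $s$ it follows
that
\begin{eqnarray}
{dH\over ds}&\le&-{V^2\over2}+o(1)g^2,\nonumber\\
{dQ\over ds}&\le&V^2+3gV-{1-V^2\over5}g^2\le25V^2-{g^2\over10}.
\end{eqnarray}
Since $|Q|\le RV\le3H$, the function ${\cal H}=H+Q/100$ is comparable with $H$.
It satisfies $d{\cal H}/ds\le-c(V^2+g^2)\le-c\min(1,{\cal H})$. Therefore $H$,
$R$ and $V$ are all $O(e^{-cs})$, and
\begin{equation}
E=|p|e^s[1+O(e^{-cs})],\qquad
{d\vec\pi\over dT}=-|p|e^s\left[{\kappa^2\over4}+{1\over2}{d\kappa\over dT}
+O(e^{-cs})\right]\vec\rho .
\end{equation}
In terms of $\vec x=e^{s/2}\vec\rho$ and
$\vec\xi=e^{-s/2}\vec\pi/|p|+\kappa\vec x/2$ the large terms cancel:
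\begin{equation}
{d\vec x\over dT}=\vec\xi+O(e^{-cs})(x+\xi),\qquad
{d\vec\xi\over dT}=O(e^{-cs})(x+\xi).
\end{equation}
By Gronwall's inequality $x$, $\xi$ and $dx/dT$ are bounded as $t\to0$.

We now return to the actual geodesic, which has the same $x(t)$. Its angular
velocity is $|d\phi/dt|=e^{2\gamma}|L+\omega p|/(\rho^2E)$. Since
$|L|=|p|\,|\vec x\times\vec\xi|\le Cx$, the product $x\,d\phi/dt$ is bounded, and
so $d\vec x/dt$ is bounded. Let a dot denote the future directed affine
derivative. Then $\dot t=E/\Omega\to|p|$. Choose the sign in Eq. (\ref{chart}) so
that the conserved momentum conjugate to $y$ is $+|p|$. With $x^a=(t,\vec x)$ the
norm of the tangent is
\begin{equation}
\mu^2=\dot y\,(|p|+g_{ya}\dot x^a)+g_{ab}\dot x^a\dot x^b .
\end{equation}
The metric does not depend on $y$, so by Eq. (\ref{flat}) the bracket tends to
$2|p|$ and the last term is bounded. Hence $\dot y$ is bounded. The geodesic
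therefore reaches a point of the null plane, crosses it with $\dot t=|p|$, and
continues forever as a straight line in the flat half-space.

A causal geodesic through a point of one of the half-spaces either lies in a
plane $t={\rm const}\le0$ and is complete, or is past complete and enters
${\cal M}_0$, where it is future complete. This finishes the proof of the main
result.

\section{The Stationary Solutions}

In the stationary form $z$ takes the place of $t$, and we write
$r=\sqrt{\rho^2+z^2}$ and $z=r\cos\theta$. Consider first the monopole solutions
at large $r$, where $r_j=r(1-2K_j\cos\theta/r+K_j^2/r^2)^{1/2}$. Equation
(\ref{closed}) can be expressed through the $r_j$ and the combinations
\begin{equation}
{1+\zeta_j\zeta_l\over1-\zeta_j\zeta_l}={2z-K_j-K_l\over r_j+r_l},\qquad
{\zeta_0\over\zeta_j}={z-K_j+r_j\over z+r}={r+r_j-K_j\over r+r_j+K_j}.
\end{equation}
Thus $m_j=O(1/r)$, and $\epsilon$ is analytic in $1/r$ and $\cos\theta$, with
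$\epsilon=\epsilon_\infty+\epsilon_1/r+O(r^{-2})$. The Ernst equation requires
$\epsilon_1/r$ to be harmonic, so $\epsilon_1$ is the constant
\begin{equation}
\epsilon_1=-b\,\epsilon_\infty^2\,{d\over dw}\left({e^w-i\over q}\right)_{w=a}.
\end{equation}
The derivative here is either non-real or positive. As $\alpha$ varies,
$\arg\epsilon_\infty^2$ takes each value in $(-\pi,\pi)$ once. So there is exactly
one $\alpha$ for which $\epsilon_1$ is real and negative. Integrating from the
upper half of the axis then gives $\omega=O(1/r)$ and $\gamma=O(1/r^2)$. Both are
constant along the lower half, and so vanish there too. With this $\alpha$ the
solution is asymptotically flat, with positive mass and no NUT charge. For $n=1$
it is the Curzon metric, while for $n\ge2$ it has non-zero twist.

Near the origin Eq. (\ref{near}) holds with $\rho^2\to-\rho^2$ for any admissible
data. The calculation leading to Eq. (\ref{flat}) applies with
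$\vec x\to i\vec x$. So along the axis each stationary solution extends smoothly
into Minkowski space, which generalizes the extension of Ref. \cite{scott}.

Away from the axis the behaviour is different. The surfaces of constant $t$ and
$\phi$ are totally geodesic, and their Gaussian curvature is
\begin{equation}
{\cal K}=-{(\partial_\rho^2+\partial_z^2)\ln\Omega\over2\Omega}
={1\over2\Omega}\left[{|\nabla\epsilon|^2\over2f^2}
+(\partial_\rho^2+\partial_z^2)\ln f\right].
\end{equation}
The isometry $(t,\phi)\to(-t,-\phi)$ forces the self-dual bivector of such a
surface to be an eigenbivector of the Weyl tensor. The real part of the eigenvalue
is a fixed multiple of ${\cal K}$. If ${\cal K}$ is unbounded, then so is the
quadratic or the cubic Weyl invariant. On the ray $\rho=\eta z$ we have
$\Omega\le\exp(-cz^{-2k})$. The first term in the bracket is at least
$cz^{-2k-2}$, and the second is $O(z^{-k-2})$. So there is a scalar curvature
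singularity at finite distance along this ray.

These conclusions apply to the first solution of Ref. \cite{sing} when $a\ne0$ or
$b>0$, after reflecting $z$ if necessary. They apply to the second when $b\ne0$,
after adding constants to $\Psi$ and $\omega$. For the third solution, with
$\chi=1/(br)$, one has $f=b\rho\sinh\chi$ and $\omega=b^{-1}\coth\chi$. Only the
asymptotic form of $\gamma$ was found in Ref. \cite{sing}, but its equations
reduce to
\begin{equation}
\gamma_\rho={1\over4\rho}+{\chi_\rho\over2}\coth\chi
+{\rho\over4}(\chi_\rho^2-\chi_z^2),\qquad
\gamma_z={\chi_z\over2}\coth\chi+{\rho\over2}\chi_\rho\chi_z .
\end{equation}
Up to a constant in $\gamma$ these give
\begin{equation}
\gamma={1\over4}\ln(\rho\sinh^2\chi)-{\rho^2\over8b^2r^4},\qquad
{\cal K}={1\over4\Omega}\left({1\over b^2r^4}-{1\over\rho^2}\right).
\end{equation}
Since $\Omega\propto\rho^{-1/2}\exp[-\rho^2/(4b^2r^4)]$, the curvature diverges
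both at the origin and along the whole axis.

\section{Discussion and Conclusions}

We have obtained vacuum solutions from the axially symmetric monopoles of every
charge, and found that their two real forms behave very differently. The
stationary form can be made asymptotically flat. Its origin is a coordinate
singularity when approached along the axis, and a true singularity when approached
at a small fixed angle. The wave form extends to a spacetime with no incomplete
timelike or null geodesic. In this sense the regularity sought in Ref.
\cite{sing} does carry over to general relativity, already for the charge one
solution (\ref{one}).

The complete spacetimes have an unusual structure. A level set of $t$ consists of
two disjoint null planes for $t\le0$, and is a single spacelike ${\bf R}^3$ for
$t>0$. Two flat universes thus join with no matter, no singularity and no closed
causal curve. This does not conflict with the topology change theorems of Geroch
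and Tipler \cite{top}, which require the change to occur in a compact region.
That non-compact regions evade these theorems was stressed by Krasnikov
\cite{kras}. The argument for past directed geodesics used only condition (B), so
it can also be applied at both ends of a finite interval. Taking
$w=a+b/t+b/(1-t)$ in Eq. (\ref{data}), for $0<t<1$, gives a causally complete
vacuum in which two flat half-spaces merge and then separate into two others.

Some limits of these results should be noted. The correspondence uses the twistor
data of the monopole, and for odd charge it includes the change of hyperbolic
functions made in Ref. \cite{sing}. The extension is smooth but not analytic. We
have not examined spacelike geodesics, and we claim no causality property beyond
the absence of closed causal curves. Finally the late time flatness (\ref{late})
is that of a cylindrical wave, with no decay along $z$. The C-energy, which is
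measured by $\gamma$, is bounded on each outgoing null surface but diverges as
$u\to0$. The solutions therefore share the regularity of the monopole, but not its
finite total energy.

\end{document}
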